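\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mb}[1]{\bm{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\tX}{\tilde{\mb X}_0}
\newcommand{\tY}{\tilde{\mb Y}_0}
\newcommand{\tM}{\tilde{\mb M}_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
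\title{A Short Proof of Exact Low-Rank Recovery\\ by Anchored Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahmani and Lee showed that anchored regression, a convex program in the entries of two factors, recovers a $d_1\times d_2$ matrix of rank $r$ from random rank-one projections once an accurate anchor is available. We give a short proof of this theorem for both of their measurement models, real Gaussian vectors and projective $t$-designs. We replace the empirical misfit by a small multiple of the Frobenius norm of the error, and deduce exact recovery from the stationarity equation of the resulting program. No factorization of the target has to be selected or aligned with the anchor. The same argument removes the condition number from the sample complexity and applies to all targets at once. Given the anchor, $O(r(d_1+d_2))$ Gaussian measurements suffice, and $t$-designs need at most one more logarithmic factor.
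\end{abstract}

\section{Introduction}

Let $\mb M_0\in\C^{d_1\times d_2}$ have known rank $r\ge1$, and suppose that it is observed through the rank-one projections
\begin{equation}\label{eq:measurements}
m_i=\mb a_i^*\mb M_0\mb b_i\,,\qquad i=1,\dots,n\,,
\end{equation}
with known random vectors $\mb a_i\in\C^{d_1}$ and $\mb b_i\in\C^{d_2}$. The task is to find $\mb X\in\C^{d_1\times r}$ and $\mb Y\in\C^{d_2\times r}$ with $\mb X\mb Y^*=\mb M_0$.

Nuclear norm minimization succeeds from an optimal number of Gaussian measurements \cite{CZ}, but it has $d_1d_2$ unknowns. Convex programs that avoid such a lifting were introduced for phase retrieval \cite{BR,GS} and extended to rank-one bilinear regression in \cite{B}. Bahmani and Lee \cite{BL} treated arbitrary rank. This paper gives a simpler proof of their main theorem.

Throughout, $d=d_1+d_2$ and $\inp{\mb U,\mb V}=\re\tr(\mb U^*\mb V)$. We write $\norm{\cdot}$ for the Euclidean or spectral norm, $\norm{\cdot}_\F$ for the Frobenius norm, $\dagger$ for the pseudoinverse, and $[\mb X;\ \mb Y]$ for vertical stacking.

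\subsection{Anchored regression}

An \emph{anchor} is a pair $\tX\in\C^{d_1\times r}$, $\tY\in\C^{d_2\times r}$ whose product $\tM=\tX\tY^*$ is a preliminary estimate of $\mb M_0$. The estimator of \cite{BL} is
\begin{equation}\label{eq:estimator}
(\hat{\mb X},\hat{\mb Y})\in\argmax_{\mb X,\mb Y}\ \inp{\tX,\mb X}+\inp{\tY,\mb Y}-\frac1n\sum_{i=1}^n\ell_i(\mb X,\mb Y)\,,
\end{equation}
where
\[
\ell_i(\mb X,\mb Y)=\tfrac12\norm{\mb X^*\mb a_i}^2+\tfrac12\norm{\mb Y^*\mb b_i}^2+|\mb a_i^*\mb X\mb Y^*\mb b_i-m_i|\,.
\]
This is a convex program, since $\ell_i$ is the maximum over $|\phi|=1$ of the convex functions $\frac12\norm{\mb X^*\mb a_i+\phi\mb Y^*\mb b_i}^2-\re(\phi m_i)$. Informally, we prove the following; Theorems~\ref{thm:gauss} and~\ref{thm:design} are the exact statements.

\begin{theorem*}
From $O(rd)$ Gaussian measurements, or $O(rd\log d)$ measurements drawn from $t$-designs, anchored regression recovers with high probability every rank-$r$ matrix $\mb M_0$ from every balanced anchor whose error is a small fraction of $\sigma_r(\mb M_0)$.
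\end{theorem*}

\subsection{Sketching Models}

We use the two models of \cite{BL}. In each, the pairs $(\mb a_i,\mb b_i)$ are independent copies of a pair $(\mb a,\mb b)$ of independent vectors.

\subsubsection{Real Gaussian sketching}
Here $[\mb a;\ \mb b]\sim\mathcal N(\mb 0,\mb I_d)$. The target and the anchor may still be complex.

\subsubsection{Partially derandomized sketching}
Unit vectors $\mb w_j\in\C^k$ with probabilities $p_j$ form a \emph{weighted complex projective $t$-design} if
\[
\sum_j p_j(\mb w_j\mb w_j^*)^{\otimes t}=\binom{k+t-1}{t}^{-1}P_{\mathrm{Sym}^t}\,,
\]
where $P_{\mathrm{Sym}^t}$ projects onto the symmetric tensors; see \cite{GKK}. Taking partial traces gives the same identity for all smaller $t$. In the second model, $\mb a/\sqrt{d_1}$ and $\mb b/\sqrt{d_2}$ are drawn from such designs in $\C^{d_1}$ and $\C^{d_2}$, with $t\ge2$.

\subsection{Spectral initialization}

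One possible anchor is obtained by truncating the singular value decomposition of $\frac1n\sum_i m_i\mb a_i\mb b_i^*$ to rank $r$ and splitting the singular values evenly between the factors. Its accuracy is the subject of separate results \cite[Propositions 1 and 2]{BL}, which we neither use nor reprove. Our theorems allow the anchor to depend on the measurements, so those results can be combined with them unchanged.

\subsection{Discussion and Related work}

The only earlier proof that we know is the one in \cite{BL}. Its deterministic part takes five lemmas. It selects a factorization of $\mb M_0$ through a constrained problem, shows that the gradient there lies in a suitable subspace, locates the factorization by perturbation bounds for singular vectors and matrix square roots, and then bounds the gradient. We bypass these steps by minimizing an unconstrained surrogate. If the minimizer did not factor $\mb M_0$, the gradient of the penalty would be a matrix $\mb W$ of known small norm $\rho$. The stationarity equation then forces $\norm{\mb W}_\F\lesssim\rho^2$, which is a contradiction.

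Avoiding the condition number $\kappa$ also matters for the failure probability $\delta$. The argument in \cite[Section 4.2.2]{BL} needs the sample covariances to be within $O((\kappa r)^{-1/2})$ of the identity. For Gaussian vectors this requires $n\gtrsim\kappa r\log(1/\delta)$ when $\delta$ is small, as one diagonal entry already shows, whereas the theorem is stated with $\log(1/\delta)$ alone. Our proof gives the stated dependence.

Several ingredients are borrowed. The division into a lower bound for the misfit and approximate isotropy comes from \cite{BL}. As there, we prove the lower bound by the small-ball method \cite{KM}; for Gaussian vectors it is also part of the restricted uniform boundedness property of \cite{CZ}. The surrogate is an exact penalty in the classical sense \cite{HM}, and the sharp growth of factored $\ell_1$ losses is studied in \cite{CCD}. Multiplicative perturbations, and Sylvester equations with structured right-hand sides, are tools of relative perturbation theory \cite{Li,LLX}. For related problems, Hand and Voroninski \cite{HV} gave an elementary analysis of the phase retrieval program of \cite{BR,GS}, and McRae \cite{McR} recently analyzed the nonconvex least-squares landscape for \eqref{eq:measurements}.

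\section{Main results}

Below, $c$ and $C$ are positive absolute constants and $\delta\in(0,1)$. We call an anchor \emph{admissible} for $\mb M_0$ if
\begin{equation}\label{eq:anchor}
\tX^*\tX=\tY^*\tY\qquad\text{and}\qquad\norm{\tM-\mb M_0}_\F\le c\,\sigma_r(\mb M_0)\,.
\end{equation}

\begin{theorem}[Real Gaussian desketching]\label{thm:gauss}
In the real Gaussian model, suppose that
\begin{equation}\label{eq:n-gauss}
n\ge C\max\{rd,\ \log(1/\delta)\}\,.
\end{equation}
Then, with probability at least $1-\delta$, for every $\mb M_0$ of rank $r$ and every admissible anchor, the program \eqref{eq:estimator} has a unique maximizer, and $\hat{\mb X}\hat{\mb Y}^*=\mb M_0$.
\end{theorem}

\begin{theorem}[Partially derandomized desketching]\label{thm:design}
In the $t$-design model with $t\ge2$, the conclusion of Theorem~\ref{thm:gauss} holds if
\begin{equation}\label{eq:n-design}
n\ge C\,rd\max\{\log d,\ \log(1/\delta)\}\,.
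\end{equation}
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{BL}. There $\mb M_0$ is fixed, and $rd$ is replaced by $\kappa rd$ in \eqref{eq:n-gauss} and \eqref{eq:n-design}, where $\kappa=\sigma_1(\mb M_0)/\sigma_r(\mb M_0)\ge1$. The anchor satisfies the first condition in \eqref{eq:anchor} together with $\norm{\tM-\mb M_0}\le c'r^{-1/2}\kappa^{-2}\norm{\mb M_0}$ for a small constant $c'$. Since $\tM-\mb M_0$ has rank at most $2r$, this gives $\norm{\tM-\mb M_0}_\F\le\sqrt2\,c'\sigma_r(\mb M_0)/\kappa$. Such an anchor is therefore admissible when $c'\le c/\sqrt2$.

\section{Proof of the Main Theorems}

We state two conditions on the measurement vectors that imply recovery, and then check them for both models together. The standard inequalities that we need are listed in Appendix~\ref{sec:tools}.

\subsection{A deterministic sufficient condition for exact recovery}

Let $\mb S_a=\frac1n\sum_i\mb a_i\mb a_i^*$ and $\mb S_b=\frac1n\sum_i\mb b_i\mb b_i^*$. The next proposition is proved in Section~\ref{sec:det}.

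\begin{prop}\label{prop:det}
There is an absolute constant $\rho\in(0,1/32]$ with the following property. Suppose that
\begin{equation}\label{eq:lower}
\frac1n\sum_{i=1}^n|\mb a_i^*\mb H\mb b_i|\ge2\rho\norm{\mb H}_\F\qquad\text{whenever }\rank\mb H\le2r\,,
\end{equation}
and that all $\mb U\in\C^{d_1\times r}$ and $\mb V\in\C^{d_2\times r}$ with orthonormal columns satisfy
\begin{equation}\label{eq:iso}
\norm{(\mb S_a-\mb I)\mb U}_\F\le\rho^2\,,\qquad\norm{(\mb S_b-\mb I)\mb V}_\F\le\rho^2\,.
\end{equation}
If $\mb M_0$ has rank $r$ and \eqref{eq:anchor} holds with $c=\rho^2$, then \eqref{eq:estimator} has a unique maximizer, and $\hat{\mb X}\hat{\mb Y}^*=\mb M_0$.
\end{prop}

\subsection{Verifying the sufficient condition under the random models}

Conditions \eqref{eq:lower} and \eqref{eq:iso} involve neither the target nor the anchor. Both theorems therefore follow once we show that each condition fails with probability at most $\delta/2$.

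A single random matrix controls both conditions. Take independent Rademacher signs $\varepsilon_i$, and put
\[
\mb x_i=[\varepsilon_i\mb a_i;\ \mb b_i]\,,\qquad\mb\varXi=\frac1n\sum_{i=1}^n\mb x_i\mb x_i^*-\mb I\,.
\]
In both models $\E\mb a\mb a^*=\mb I$ and $\E\mb b\mb b^*=\mb I$, so $\E\mb x_i\mb x_i^*=\mb I$. The diagonal blocks of $\mb\varXi$ are $\mb S_a-\mb I$ and $\mb S_b-\mb I$, and its upper right block is $\frac1n\sum_i\varepsilon_i\mb a_i\mb b_i^*$.

In the Gaussian model the $\mb x_i$ are standard Gaussian, so $\E\norm{\mb\varXi}\lesssim\sqrt{d/n}+d/n$ by Theorem~\ref{thm:tool-gauss}. In the design model $\norm{\mb x_i}^2=d$, whence $\norm{\mb x_i\mb x_i^*-\mb I}\le d$ and $\E(\mb x_i\mb x_i^*-\mb I)^2=(d-1)\mb I$. Thus Theorem~\ref{thm:tool-bernstein} applies to $\mb\varXi$ with $v=b=d/n$. In either case, the assumed sample size with $C$ large gives
\begin{equation}\label{eq:mean}
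\sqrt r\;\E\norm{\mb\varXi}\le\rho^2/6\,.
\end{equation}

\subsubsection{Small-ball method}

In both models, $\E|\mb a^*\mb y|^4\le3\norm{\mb y}^4$ for every complex vector $\mb y$, and likewise for $\mb b$. For Gaussian vectors, split $\mb y$ into real and imaginary parts and use the triangle inequality in $L^2$. For designs, the defining identity with $t=2$ gives the constant $2d_1/(d_1+1)$. Let $\mathcal H$ be the set of $d_1\times d_2$ matrices of rank at most $2r$ and unit Frobenius norm. If $\mb H\in\mathcal H$ has rows $\mb h_j^*$, the triangle inequality in $L^2$ yields
\[
\E|\mb a^*\mb H\mb b|^2=1\,,\qquad
\E|\mb a^*\mb H\mb b|^4\le3\,\E\Big(\sum_j|\mb h_j^*\mb b|^2\Big)^2\le9\,.
\]

Define $\psi(z)=\min\{|\re z|,3\}+\min\{|\im z|,3\}$, so that $0\le\psi(z)\le\min\{2|z|,6\}$. For real $x$, the quantity $x^2/3-x^4/108$ is at most $3$, and it is at most $|x|$ when $|x|\le3$. Hence $\psi(z)\ge|z|^2/3-|z|^4/108$, and
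\[
\E\psi(\mb a^*\mb H\mb b)\ge\frac13-\frac9{108}=\frac14\qquad\text{for all }\mb H\in\mathcal H\,.
\]
Consider the largest deviation below this mean,
\[
\varGamma=\sup_{\mb H\in\mathcal H}\Big(\E\psi(\mb a^*\mb H\mb b)-\frac1n\sum_{i=1}^n\psi(\mb a_i^*\mb H\mb b_i)\Big)\,.
\]
Symmetrize, and apply contraction to each of the two terms of $\psi$ (Theorem~\ref{thm:tool-emp}). Matrices in $\mathcal H$ have nuclear norm at most $\sqrt{2r}$, so \eqref{eq:mean} gives
\[
\E\varGamma\le4\,\E\sup_{\mb H\in\mathcal H}\Big|\frac1n\sum_{i=1}^n\varepsilon_i\mb a_i^*\mb H\mb b_i\Big|
\le4\sqrt{2r}\;\E\norm{\mb\varXi}\le\frac1{16}\,.
\]
Changing one sample changes $\varGamma$ by at most $6/n$. By the bounded difference inequality, $\varGamma\le1/8$ except with probability $e^{-n/4608}$, which is at most $\delta/2$ for large $C$. On this event every $\mb H\in\mathcal H$ satisfies
\[
\frac1n\sum_{i=1}^n|\mb a_i^*\mb H\mb b_i|\ge\frac12\Big(\frac14-\frac18\Big)=\frac1{16}\ge2\rho\,,
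\]
which is \eqref{eq:lower}.

\subsubsection{Approximate Isotropy}

The matrices in \eqref{eq:iso} are blocks of $\mb\varXi[\mb U;\ \mb 0]$ and $\mb\varXi[\mb 0;\ \mb V]$. It is thus enough to show that $\norm{\mb\varXi\mb Q}_\F\le\rho^2$ for all $\mb Q\in\C^{d\times r}$ with orthonormal columns.

For designs, we use $\norm{\mb\varXi\mb Q}_\F\le\sqrt r\norm{\mb\varXi}$. Theorem~\ref{thm:tool-bernstein} and \eqref{eq:n-design} give, for large $C$,
\[
\Prob\{\sqrt r\norm{\mb\varXi}>\rho^2\}\le2d\exp\Big(-\frac{3\rho^4n}{8rd}\Big)\le\frac\delta2\,.
\]

For Gaussian vectors, let $s_1,\dots,s_d$ be the singular values of $n^{-1/2}[\mb x_1\ \cdots\ \mb x_n]$, so that $\mb\varXi$ has eigenvalues $s_j^2-1$. Put
\[
\varphi=\max_{|J|=r}\Big(\sum_{j\in J}(s_j-1)^2\Big)^{1/2}\,.
\]
Since $|s_j-1|\le|s_j^2-1|$, the bound \eqref{eq:mean} implies $\E\varphi\le\rho^2/6$. By Mirsky's inequality (Theorem~\ref{thm:tool-matrix}), $\varphi$ is an $n^{-1/2}$-Lipschitz function of the Gaussian entries. Hence $\varphi\le\rho^2/3$ except with probability $e^{-\rho^4n/72}$, which is at most $\delta/2$ for large $C$. On this event all $s_j\le2$, and Ky Fan's inequality gives
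\[
\norm{\mb\varXi\mb Q}_\F^2\le\max_{|J|=r}\sum_{j\in J}(s_j^2-1)^2\le9\varphi^2\le\rho^4\,.
\]
This proves \eqref{eq:iso}, and with it Theorems~\ref{thm:gauss} and~\ref{thm:design}. \qed

\section{Proof of Proposition~\ref{prop:det}}\label{sec:det}

We treat $\rho$ as a small parameter and fix it at the end. The symbol $O(\tau)$ stands for a matrix whose \emph{Frobenius} norm is at most an absolute constant times $\tau$; the constant does not depend on $\rho$. Multiplication by a matrix of bounded spectral norm preserves such a bound, and $(\mb I+\mb E)^{-1}=\mb I-\mb E+O(\rho^2)$ when $\mb E=O(\rho)$.

\paragraph{The surrogate.}
The program \eqref{eq:estimator} minimizes $f=q+\frac1n\sum_i|\mb a_i^*(\mb X\mb Y^*-\mb M_0)\mb b_i|$, where
\[
q(\mb X,\mb Y)=\tfrac12\inp{\mb X,\mb S_a\mb X}+\tfrac12\inp{\mb Y,\mb S_b\mb Y}-\inp{\tX,\mb X}-\inp{\tY,\mb Y}\,.
\]
We compare $f$ with
\[
g=q+\rho\norm{\mb X\mb Y^*-\mb M_0}_\F=\max_{\norm{\mb W}_\F\le\rho}\big\{q+\inp{\mb W,\mb X\mb Y^*-\mb M_0}\big\}\,.
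\]
The expression in braces is quadratic in $[\mb X;\ \mb Y]$, with Hessian $\mb I+\mb\varDelta$, where
\[
\mb\varDelta=\begin{bmatrix}\mb S_a-\mb I&\mb W\\ \mb W^*&\mb S_b-\mb I\end{bmatrix}.
\]
By \eqref{eq:iso}, $\norm{\mb\varDelta}\le\rho+\rho^2\le1/2$. So $g$ is strongly convex and has a unique minimizer. By \eqref{eq:lower},
\begin{equation}\label{eq:compare}
f\ge g+\rho\norm{\mb X\mb Y^*-\mb M_0}_\F\ \text{ everywhere,}\qquad f=g\ \text{ where }\mb X\mb Y^*=\mb M_0\,.
\end{equation}
It therefore suffices to show that the minimizer of $g$ factors $\mb M_0$, for it is then the unique minimizer of $f$.

Let $(\mb X,\mb Y)$ be this minimizer, and suppose that $\mb X\mb Y^*\ne\mb M_0$. Define $\mb W$ and $\lambda>0$ by
\[
\mb X\mb Y^*=\mb M_0+\lambda\mb W\,,\qquad\norm{\mb W}_\F=\rho\,.
\]
Then $g$ is differentiable at $(\mb X,\mb Y)$. With $\mb\varDelta$ formed from this $\mb W$, the vanishing of the gradient reads
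\begin{equation}\label{eq:stationary}
(\mb I+\mb\varDelta)[\mb X;\ \mb Y]=[\tX;\ \tY]\,.
\end{equation}
We now write both the minimizer and the target as multiplicative perturbations of the anchor.

\paragraph{The minimizer.}
By \eqref{eq:anchor} and Weyl's inequality, $\sigma_r(\tM)\ge\sigma_r(\mb M_0)/2$, so $\tM$ has rank $r$. The first condition in \eqref{eq:anchor} gives polar decompositions $\tX=\mb U\mb T$ and $\tY=\mb V\mb T$ with a common factor $\mb T\succ\mb 0$. Set $\mb\varOmega=\mb U\mb V^*$ and $\mb Q=[\mb U;\ \mb V]$. Condition \eqref{eq:iso} shows that $\mb\varDelta\mb Q=[\mb W\mb V;\ \mb W^*\mb U]+O(\rho^2)=O(\rho)$. Hence
\[
(\mb I+\mb\varDelta)^{-1}\mb Q=\mb Q-\mb\varDelta\mb Q+(\mb I+\mb\varDelta)^{-1}\mb\varDelta(\mb\varDelta\mb Q)
=\mb Q-[\mb W\mb V;\ \mb W^*\mb U]+O(\rho^2)\,.
\]
Multiply on the right by $\mb T=\mb U^*\tX=\mb V^*\tY$. By \eqref{eq:stationary} we obtain $\mb X=\mb A\tX$ and $\mb Y=\mb B\tY$, where
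\[
\mb A=\mb I-\mb W\mb\varOmega^*+O(\rho^2)\,,\qquad\mb B=\mb I-\mb W^*\mb\varOmega+O(\rho^2)\,.
\]

\paragraph{The target.}
Let $\mb D=\tM-\mb M_0$ and $\mb\varPi=\mb M_0^\dagger\mb M_0$, and put
\[
\mb L=\mb I+\mb D\mb M_0^\dagger\,,\qquad\mb R=\mb I-\tM^\dagger\mb D(\mb I-\mb\varPi)\,.
\]
Both matrices are $\mb I+O(\rho^2)$ by \eqref{eq:anchor}. Since $\mb M_0\mb\varPi=\mb M_0$, we have $\mb D(\mb I-\mb\varPi)=\tM(\mb I-\mb\varPi)$, and
\[
\mb L\mb M_0=\tM\mb\varPi=\tM\mb R\,.
\]

\paragraph{The contradiction.}
Multiply $\mb A\tM\mb B^*=\mb M_0+\lambda\mb W$ by $\mb L$ on the left and by $\mb B^{-*}=\mb I+\mb\varOmega^*\mb W+O(\rho^2)$ on the right. This gives $\mb L\mb A\tM=\tM\mb R\mb B^{-*}+\lambda\mb L\mb W\mb B^{-*}$, that is,
\[
\big(\mb I-\mb W\mb\varOmega^*+O(\rho^2)\big)\tM=\tM\big(\mb I+\mb\varOmega^*\mb W+O(\rho^2)\big)+\lambda\big(\mb W+O(\rho^2)\big)\,.
\]
Because $\tM=\mb U\mb T^2\mb V^*$, the matrices $\mb P_1=\tM\mb\varOmega^*$ and $\mb P_2=\mb\varOmega^*\tM$ are positive semidefinite, and $\tM=\mb P_1\mb\varOmega=\mb\varOmega\mb P_2$. Cancelling $\tM$ from both sides leaves
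\[
\mb P_1\mb W+\mb W\mb P_2+\lambda\mb W=\mb P_1\mb E_1+\mb E_2\mb P_2+\lambda\mb E_3\,,\qquad\mb E_1,\mb E_2,\mb E_3=O(\rho^2)\,.
\]
Pass to orthonormal eigenbases of $\mb P_1$ and $\mb P_2$, with eigenvalues $\alpha_j\ge0$ and $\beta_k\ge0$. Then
\[
W_{jk}=\frac{\alpha_j(\mb E_1)_{jk}+\beta_k(\mb E_2)_{jk}+\lambda(\mb E_3)_{jk}}{\alpha_j+\beta_k+\lambda}\,.
\]
Each entry of $\mb W$ is thus a convex combination of the corresponding entries of $\mb E_1,\mb E_2,\mb E_3$. Consequently
\[
\rho=\norm{\mb W}_\F\le\norm{\mb E_1}_\F+\norm{\mb E_2}_\F+\norm{\mb E_3}_\F\le K\rho^2
\]
for an absolute constant $K$. Fixing $\rho<1/K$ gives a contradiction. \qed

\begin{remark}
The proof also gives stability. Replacing each $m_i$ by $m_i+\zeta_i$ changes $f$ by at most $\frac1n\sum_i|\zeta_i|$ at every point. By \eqref{eq:compare}, every maximizer of the noisy program satisfies $\norm{\hat{\mb X}\hat{\mb Y}^*-\mb M_0}_\F\le\frac2{\rho n}\sum_i|\zeta_i|$.
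\end{remark}

\appendix
\section{Tools from Probability and Matrix Analysis}\label{sec:tools}

\begin{theorem}[{Gaussian bounds \cite[Theorem 4.7.1]{V}, \cite[Theorem 5.6]{BLM}}]\label{thm:tool-gauss}
Let $\mb x_1,\dots,\mb x_n$ be independent standard Gaussian vectors in $\R^d$. For an absolute constant $C_0$,
\[
\E\Big\|\frac1n\sum_i\mb x_i\mb x_i^*-\mb I\Big\|\le C_0\big(\sqrt{d/n}+d/n\big)\,.
\]
If $\varphi$ is an $L$-Lipschitz function of their $nd$ entries, then $\Prob\{\varphi>\E\varphi+u\}\le e^{-u^2/(2L^2)}$ for $u>0$.
\end{theorem}

\begin{theorem}[{Matrix Bernstein inequality \cite[Theorem 1.6.2]{T}}]\label{thm:tool-bernstein}
Let $\mb Z$ be a sum of independent centered Hermitian $d\times d$ matrices, each of norm at most $b$, and let $\norm{\E\mb Z^2}\le v$. Then, for $u>0$,
\[
\E\norm{\mb Z}\le\sqrt{2v\log(2d)}+\frac b3\log(2d)\,,\qquad
\Prob\{\norm{\mb Z}\ge u\}\le2d\exp\Big(\frac{-u^2/2}{v+bu/3}\Big)\,.
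\]
\end{theorem}

\begin{theorem}[{Empirical processes \cite[Lemmas 26.2 and 26.9]{SB}, \cite[Theorem 6.2]{BLM}}]\label{thm:tool-emp}
Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$, and let $\varepsilon_1,\dots,\varepsilon_n$ be Rademacher signs independent of each other and of the $\xi_i$.
\begin{enumerate}
\item (Symmetrization.) For a separable, uniformly bounded class of real functions $h$,
\[
\E\sup_h\sum_i\big(\E h(\xi)-h(\xi_i)\big)\le2\,\E\sup_h\sum_i\varepsilon_ih(\xi_i)\,.
\]
\item (Contraction.) For a bounded set $\mathcal Y\subset\R^n$ and a $1$-Lipschitz function $\theta:\R\to\R$,
\[
\E\sup_{\mb y\in\mathcal Y}\sum_i\varepsilon_i\theta(y_i)\le\E\sup_{\mb y\in\mathcal Y}\sum_i\varepsilon_iy_i\,.
\]
\item (Bounded differences.) If changing one $\xi_i$ changes $\varGamma=\varGamma(\xi_1,\dots,\xi_n)$ by at most $b$, then $\Prob\{\varGamma>\E\varGamma+u\}\le e^{-2u^2/(nb^2)}$ for $u>0$.
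\end{enumerate}
\end{theorem}

\begin{theorem}[{Mirsky, Weyl and Ky Fan inequalities; see \cite{Bh}}]\label{thm:tool-matrix}
For matrices $\mb G$ and $\mb G'$ of equal size,
\[
\sum_j\big(\sigma_j(\mb G)-\sigma_j(\mb G')\big)^2\le\norm{\mb G-\mb G'}_\F^2\,,\qquad
\max_j|\sigma_j(\mb G)-\sigma_j(\mb G')|\le\norm{\mb G-\mb G'}\,.
\]
If $\mb Q$ has $r$ orthonormal columns, then $\norm{\mb G\mb Q}_\F^2\le\sum_{j\le r}\sigma_j(\mb G)^2$.
\end{theorem}

\begin{thebibliography}{99}
\small

\bibitem{B} S.~Bahmani. Estimation from nonlinear observations via convex programming with application to bilinear regression. \emph{Electron. J. Stat.}, 13, 2019. arXiv:1806.07307.

\bibitem{BL} S.~Bahmani and K.~Lee. Low-rank matrix estimation from rank-one projections by unlifted convex optimization. \emph{SIAM J. Matrix Anal. Appl.}, 42, 2021. Our references are to the preprint arXiv:2004.02718.

\bibitem{BR} S.~Bahmani and J.~Romberg. Phase retrieval meets statistical learning theory: A flexible convex relaxation. In \emph{Proc. AISTATS}, 2017.

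\bibitem{Bh} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CZ} T.~T. Cai and A.~Zhang. ROP: Matrix recovery via rank-one projections. \emph{Ann. Statist.}, 43(1):102--138, 2015.

\bibitem{CCD} V.~Charisopoulos, Y.~Chen, D.~Davis, M.~D\'iaz, L.~Ding, and D.~Drusvyatskiy. Low-rank matrix recovery with composite optimization: Good conditioning and rapid convergence. \emph{Found. Comput. Math.}, 21, 2021. arXiv:1904.10020.

\bibitem{GS} T.~Goldstein and C.~Studer. PhaseMax: Convex phase retrieval via basis pursuit. \emph{IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem{GKK} D.~Gross, F.~Krahmer, and R.~Kueng. A partial derandomization of PhaseLift using spherical designs. \emph{J. Fourier Anal. Appl.}, 21, 2015. arXiv:1310.2267.

\bibitem{HM} S.-P. Han and O.~L. Mangasarian. Exact penalty functions in nonlinear programming. \emph{Math. Program.}, 17, 1979.

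\bibitem{HV} P.~Hand and V.~Voroninski. An elementary proof of convex phase retrieval in the natural parameter space via the linear program PhaseMax. arXiv:1611.03935, 2016.

\bibitem{KM} V.~Koltchinskii and S.~Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.}, 2015.

\bibitem{Li} R.-C. Li. Relative perturbation theory: II. Eigenspace and singular subspace variations. \emph{SIAM J. Matrix Anal. Appl.}, 20, 1998.

\bibitem{LLX} N.~Liu, W.~Luo, and Q.~Xu. New multiplicative perturbation bounds for the generalized polar decomposition. arXiv:1807.03298, 2018.

\bibitem{McR} A.~D. McRae. Low-rank matrix recovery landscapes beyond RIP with application to rank-one measurements. arXiv:2609.06146, 2026.

\bibitem{SB} S.~Shalev-Shwartz and S.~Ben-David. \emph{Understanding Machine Learning}. Cambridge University Press, 2014.

\bibitem{T} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8, 2015. arXiv:1501.01571.

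\bibitem{V} R.~Vershynin. \emph{High-Dimensional Probability}, first edition. Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
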